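\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\OPT}{\text{\normalfont\scshape Opt}}
\newcommand{\ALG}{\text{\normalfont\scshape Alg}}
\newcommand{\Desc}{\operatorname{Desc}}
\newcommand{\E}{\mathbb{E}}

\title{A One-Tree Proof of the $\tilde\Omega(\log n\log m)$ Lower Bound\\
for Randomized Online Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Levin's theorem that randomized online set cover has
competitive ratio $\Omega\bigl(\frac{\log n\log m}{\log\log n+\log\log m}\bigr)$
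whenever $\log^2 n\le m\le 2^n$. The proof uses one random path in one colored
tree, and has no amplification step.
\end{abstract}

\section{Introduction}

An instance of Set Cover consists of $n$ elements and $m$ sets, and asks for as
few sets as possible that together contain every element. The greedy algorithm
comes within a factor $1+\ln n$ of the optimum \cite{Chv79}, and achieving
$(1-\epsilon)\ln n$ is $\mathsf{NP}$-hard \cite{DS14}.

In the online problem the elements arrive one at a time, each with the names of
the sets that contain it. The algorithm must own one of these sets before the
next arrival, and it pays for every set it ever buys. The input is chosen
without knowledge of the algorithm's coin flips.\footnote{As in \cite{Lev26},
we work in the unknown-instance model, so $n$ counts the elements that actually
arrive. Sets are identified by name, and two of them may contain the same
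elements. We write $\log$ for $\log_2$.} Randomized algorithms can achieve
competitive ratio $O(\log m\log n)$ \cite{AAABN09,BN09}.

Korman \cite{Kor04} proved a matching lower bound for polynomial time algorithms
when $m=\mathrm{poly}(n)$, assuming $\mathsf{NP}\not\subseteq\mathsf{BPP}$. With
no limit on running time, the classical lower bound is $\Omega(\log m)$
\cite{AAABN06,Kor04}. Doron-Arad and Naor \cite{DN26} raised this to
$\Omega(\sqrt m)$ using exponentially many elements, and Levin \cite{Lev26} then
obtained the following nearly tight result, which we reprove.

\begin{theorem}[Levin]\label{thm:main}
Let $n$ be sufficiently large and let $(\log n)^2\le m\le 2^n$. Every randomized
online algorithm $\ALG$ has an input $\mathcal I$ with $n$ elements and $m$ sets
on which
\[
\frac{\E\,|\ALG(\mathcal I)|}{\OPT(\mathcal I)}
\ge C\,\frac{\log m\,\log n}{\log\log m+\log\log n},
\]
where $C>0$ is an absolute constant.
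\end{theorem}

Levin's proof has two stages. The first builds an inner instance on a colored
binary tree. The second places independent copies of it on an outer tree, draws
another random path there, projects the algorithm onto each copy, and tracks how
many of its sets survive from one copy to the next. We show that the second
stage can be dropped. One deeper colored tree gives the whole bound once its
vertices are labeled by suitable \emph{words} of colors, and the analysis of the
amplification is replaced by a deterministic injection from colors to sets.

The labeling and the injection are what is new here. The colored tree, the
requests indexed by subtrees, and the idea that a random path leaves half of the
algorithm's subtree behind are all from \cite{Lev26}. We also avoid the Chernoff
estimate used there by taking a union bound over sets of colors. That union
bound, and our counting of rounds as fair coin flips, follow the treatment of
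union-expanding families in \cite{DN26}.

\section{Overview of the Construction}

The adversary takes $t=qk$ random steps down a colored binary tree. Suppose
first that the sets are the colors, as in Levin's inner instance. At each step,
fewer than $4^k$ requests force the algorithm to buy the colors of a $k$-vertex
subtree hanging from the current vertex. The next step leaves about half of that
subtree behind. The algorithm therefore needs $\Omega(tk)$ colors, while the
$O(t)$ colors on the path form a cover. This gives ratio $\Omega(k)$, however
long the walk is.

To profit from a long walk, we let each set be a word of $q$ colors. A letter of
the word is usable only if the letters before it are the colors of certain
earlier vertices of the path.\footnote{Sets are also tuples in the product
constructions of \cite{Kor04,Lev26}, where an additional coordinate names a path
in the outer tree. Charging a word to its first wrong letter is the idea behind
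the classical $\Omega(\log m)$ bound, recalled in Section~\ref{sec:proof}.} The
optimum needs only path colors, so it packs $q$ of them into each word and pays
$O(k)$. On the other hand, a word supplies at most one color that does not occur
on the path, namely the first such color in it. The algorithm thus still pays
$\Omega(tk)$, and the ratio becomes $\Omega(qk)$.

A palette of $\Theta(qk^2)$ colors suffices. Unless $m$ is nearly exponential in
$n$, we can therefore afford $k=\Theta(\log n)$ and
$q=\Theta(\log m/(\log\log m+\log\log n))$.

\section{The Instance}

This section proves the lower bound in terms of $q$ and $k$.

\begin{lemma}\label{lem:instance}
Let $q\ge1$ be an integer and $k\ge256$ an even integer. There is a random
instance with at most $(qk^2)^q$ sets and at most $qk4^k$ elements that always
has $\OPT\le 2k$, and on which every deterministic online algorithm has
$\E\,|\ALG|\ge qk^2/256$.
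\end{lemma}

\subsection{The Construction}

Put $t=qk$ and $M=tk/4$. Let $T$ be the complete binary tree with $2t$ levels,
and let $\chi\colon V(T)\to[M]$ be a coloring, to be fixed in
Lemma~\ref{lem:color}. Write $\Desc(v)$ for the set consisting of $v$ and its
descendants.

A \emph{subtree at $v$} is a set $H\subseteq\Desc(v)$, possibly empty, that
contains the parent of each of its vertices other than $v$. A vertex $u\notin H$
\emph{extends} $H$ if $H\cup\{u\}$ is again a subtree at $v$. There are at most
$4^s$ subtrees at $v$ with $s$ vertices, since each is determined by recording,
for its vertices in breadth-first order, which of the two children are present.

\paragraph{Sets.}
The sets are the $M^q\le(qk^2)^q$ words in $[M]^q$. Label each vertex $u$ by the
word
\[
w(u)=\bigl(\ldots,\ \chi(u^{(4k)}),\ \chi(u^{(2k)}),\ \chi(u)\bigr),
\]
where $u^{(d)}$ is the ancestor $d$ levels above $u$, and we go up in steps of
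$2k$ for as long as the tree allows. Labels have at most $q$ letters, and those
on the last $2k$ levels have exactly $q$. A set \emph{marks} $u$ if it has
$w(u)$ as a prefix.

\paragraph{Elements.}
Draw a uniformly random root to leaf path $\pi=(v_1,\ldots,v_{2t})$. In round
$i=1,\ldots,t$, one element $e_{i,H}$ arrives for each subtree $H$ at $v_i$ with
$|H|<k$, in a fixed order. A set contains $e_{i,H}$ if and only if it marks some
vertex that extends $H$.

At most $t\sum_{s<k}4^s\le qk4^k$ elements arrive in total. The input up to the
end of round $i$ depends on $\pi$ only through $v_1,\ldots,v_i$.

\subsection{The Analysis}

We start with the offline cost.

\begin{observation}\label{obs:opt}
For every $\chi$ and $\pi$, we have $\OPT\le2k$.
\end{observation}

\begin{proof}
Take the labels of the last $2k$ vertices of $\pi$. Since $w(v_j)$ is a prefix
of $w(v_{j+2k})$, these $2k$ sets mark every vertex of $\pi$. They cover each
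$e_{i,H}$, because $|H|<k$ and the first of $v_i,\ldots,v_{i+k-1}$ that lies
outside $H$ extends $H$.
\end{proof}

Next we show that a cheap online solution exhibits a large subtree with few
colors.

\begin{lemma}\label{lem:subtree}
Fix $\chi$ and a deterministic online algorithm. With probability at least $1/2$
over $\pi$, there is a subtree $K$ at the root such that
\[
|K|\ge M\qquad\text{and}\qquad|\chi(K)|\le|\ALG|+2t.
\]
\end{lemma}

\begin{proof}
At the end of round $i$, grow a subtree $H$ at $v_i$, starting from
$H=\emptyset$. As long as $|H|<k$, the element $e_{i,H}$ has been covered, so a
set owned by the algorithm marks a vertex extending $H$. Add the first such
vertex in breadth-first order. This produces a subtree $K_i$ at $v_i$ that
consists of $k$ marked vertices and is determined by $v_1,\ldots,v_i$. As
$v_i\in K_i$ for every $i$, the union $K=K_1\cup\dots\cup K_t$ is a subtree at
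the root.

\emph{$K$ has few colors.} Let $P$ be the set of at most $2t$ colors on $\pi$.
Consider a color $c\in\chi(K)\setminus P$, say $c=\chi(u)$ with $u\in K_i$. The
vertex $u$ is fewer than $k$ levels below $v_i$, so $u^{(2k)},u^{(4k)},\ldots$
all lie on $\pi$. Thus $w(u)$ consists of letters of $P$ followed by $c$. Since
$u$ is marked, the algorithm owns a word whose first letter outside $P$ is $c$.
Different colors $c$ give different words, so $|\chi(K)\setminus P|\le|\ALG|$.

\emph{$K$ is large.} Call round $i$ \emph{good} if $v_{i+1}$ is the child $v$ of
$v_i$ that minimizes $|K_i\cap\Desc(v)|$, with ties broken to the left. A good
round puts at least $k/2$ vertices of $K$ in
$\Desc(v_i)\setminus\Desc(v_{i+1})$, and these regions are disjoint for
different $i$. Given $v_1,\ldots,v_i$, round $i$ is good with probability
exactly $1/2$, so the number of good rounds has distribution
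$\mathrm{Bin}(t,1/2)$. By symmetry it is at least $t/2$ with probability at
least $1/2$, and in that case $|K|\ge tk/4=M$.
\end{proof}

It remains to choose a coloring in which large subtrees have many colors.

\begin{lemma}\label{lem:color}
There is a coloring $\chi\colon V(T)\to[M]$ such that $|\chi(K)|>M/16$ for every
subtree $K$ at the root with $|K|\ge M$.
\end{lemma}

\begin{proof}
By deleting leaves of $K$, it is enough to treat $|K|=M$. Choose $\chi$
uniformly at random. For a fixed $K$ and a fixed $X\subseteq[M]$ with
$|X|\le M/16$, we have $\Pr[\chi(K)\subseteq X]\le16^{-M}$. There are at most
$4^M2^M<16^M$ such pairs $(K,X)$, so some coloring avoids all of these events.
\end{proof}

Fix this coloring. By Lemma~\ref{lem:subtree} and $k\ge256$, with probability at
least $1/2$ we have
\[
|\ALG|\ge\frac M{16}-2t=\frac{tk}{64}-2t\ge\frac{tk}{128}=\frac{qk^2}{128}.
\]
Together with Observation~\ref{obs:opt}, this proves Lemma~\ref{lem:instance}.

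\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $R=\log m\log n/(\log\log m+\log\log n)$. We give a random instance with
at most $m$ sets and at most $n$ elements, and a bound $L$, such that
$\OPT\le L$ always and every deterministic algorithm has expected cost at least
$2^{-15}RL$. This is enough. Adding empty sets and appending copies of the last
element brings the sizes to exactly $m$ and $n$. A randomized algorithm obeys
the cost bound for each outcome of its coins, so by averaging it obeys it on
some fixed instance.

\emph{Case 1: $m\le2^{\sqrt n}$.}
Let $k=2\lfloor(\log n)/16\rfloor$. For large $n$ we have $k\ge256$ and
$(\log n)/16\le k\le(\log n)/8$. Let $q$ be the largest positive integer with
$(qk^2)^q\le m$, which exists because $k^2\le(\log n)^2\le m$. From $4^q\le m$
we get $q+1\le2q\le\log m\le\sqrt n$. Hence the instance of
Lemma~\ref{lem:instance} has at most $m$ sets and at most
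\[
qk4^k\le\sqrt n\cdot8^k\le n^{7/8}
\]
elements. The maximality of $q$ gives
\[
\log m<(q+1)\log\bigl((q+1)k^2\bigr)\le4q\,(\log\log m+\log\log n),
\]
so $qk\ge R/64$. With $L=2k$, the expected cost is at least
$qkL/512\ge2^{-15}RL$.

\emph{Case 2: $m>2^{\sqrt n}$.}
Now $R\le2\log m$, so the classical $\Omega(\log m)$ bound \cite{AAABN06,Kor04}
suffices. We recall its proof. Let $d=\lfloor\log m\rfloor\le n$, take the words
in $\{0,1\}^d$ as sets, and draw $x\in\{0,1\}^d$ uniformly. For $i=1,\ldots,d$,
the $i$-th element belongs to the words that begin with $x_1\cdots x_{i-1}$. The
word $x$ covers everything, so we take $L=1$. The algorithm covers element $i$
without knowing $x_i$, so with probability at least $1/2$ it owns a word whose
first disagreement with $x$ is in position $i$. Different positions give
different words, so its expected cost is at least $d/2\ge R/8$.

This proves the theorem with $C=2^{-15}$. \qed

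\begin{remark}
For $m\le2^{\sqrt n}$, the calculation in \cite{Lev26} gives a little more than
the theorem states: its denominator is just $\log\log n$. One change to our
instance recovers this too. Split $[M]$ into $q$ palettes of size $k^2/4$. Use
the $j$-th palette both for the $j$-th block of $2k$ levels and for the $j$-th
letter of every word, leaving $(k^2/4)^q$ sets. Observation~\ref{obs:opt} and
Lemma~\ref{lem:subtree} are unaffected. A block meets fewer than $3k$ of the
$K_i$, so Lemma~\ref{lem:color} is needed only for subtrees with at most $3k^2$
vertices per block. For such a subtree with $M$ vertices $u$, and for
$|X|\le M/100$, the probabilities $\Pr[\chi(u)\in X]$ sum to at most
$12|X|\le0.12M$. By the AM--GM inequality their product is at most
$0.12^M<8^{-M}$, so the union bound holds with $M/100$ in place of $M/16$. The
ratio is still $\Omega(qk)$ for large $k$, and Case~1 can now take
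$q=\lfloor\log m/(2\log k)\rfloor$.
\end{remark}

\section{AI Disclosure}

The argument and the text of this note were produced by Claude, an AI model,
starting from \cite{Lev26}.

\end{document}
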